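\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[a4paper, total={6.8in, 10in}]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Exact and optimal maximal acceleration in $\kappa$-deformed space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive a maximal acceleration in the $4$-dimensional $\kappa$-Minkowski space-time which is exact in the deformation parameter $a$ and has the best possible constant. The cut-off previously obtained from the deformed line element is of first order in $a$, and depends on the realisation, the mass and the choice of origin. We start from the requirement that all rest frames of a particle obey the same commutation relations. The elapsed time and the Lorentz factor between two rest frames then satisfy $c\,\Delta t\ge a\sqrt{\av{\gamma}^2-1}$. Hence the acceleration, referred to the root mean square elapsed time, is at most $c^2/a$, and explicit states attain this value at every mean energy above the rest energy. We also show that a mean acceleration $\bar A$ reverses the time order of events with relative weight at least $\exp(-2\pi c^2/a\bar A)$. Causal order with tolerance $\epsilon$ therefore gives the optimal cut-off $2\pi c^2/(a\ln\epsilon^{-1})$. These bounds contain no realisation parameter, mass, position or $\hbar$. We discuss the resulting maximal temperature.
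\\\\\textit{\textbf{Keywords : }}$\kappa$-space-time, maximal acceleration, $\kappa$-Poincar\'e group, causality
\\\\\textbf{PACS Nos. : }11.10.Nx, 04.60.-m, 02.40.Gh.
\end{abstract}

\section{Introduction}

Most approaches to quantum gravity contain a fundamental length. Together with the velocity of light, such a length defines an acceleration, and one may ask whether a particle can exceed it. Caianiello obtained a mass dependent upper limit on the proper acceleration from a line element in $8$-dimensional phase space \cite{cai}. Brandt related maximal acceleration to maximal temperature \cite{brandt} through the Unruh effect \cite{unruh}. Similar limits appear in string theory \cite{pp} and in covariant loop gravity \cite{rv}, and geometries with a built-in maximal acceleration continue to be studied \cite{torrome}.

In the $\kappa$-deformed space-time \cite{mr}, the fundamental length $a$ enters the commutators of the co-ordinates. For a constant force, Kalyana Rama estimated a maximal acceleration of order $c^2/a$, by assuming that trajectories lose their meaning below the length $a$ \cite{rama}. Caianiello's method was extended to the $\kappa$-space-time, to first order in $a$, in \cite{hr}, and to a Lorentz invariant non-commutative space-time in \cite{hpr}. Harikumar, Lakkaraju and Rajagopal \cite{hlr} proposed that causality in the $4$-dimensional $\kappa$-space-time suffices to produce a cut-off. From the deformed line element in the instantaneous rest frame, they found
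\begin{equation}\label{old}
A\le \frac{\hbar c}{2(1+\alpha)\,a\,m|z|}\Big[1+\frac{5aE}{\hbar c}(1+\beta+2\alpha)\Big].
\end{equation}
Here $m$ is the mass, $z$ is the position and $E$ is an energy scale. The numbers $\alpha,\beta$ label a realisation of the deformed co-ordinates in ordinary phase space.

Eq.(\ref{old}) does not settle the question. It changes with the realisation and with the origin, and it diverges at $\alpha=-1$. Moreover, it is saturated where the first order term of the line element cancels the zeroth order term, so the higher orders matter. We show in Appendix A that, at $x^0=0$, the untruncated expression is a perfect square.

In this paper we obtain cut-offs which need neither an expansion nor a realisation. As in \cite{hlr}, we impose the $\kappa$-deformed commutation relations in the instantaneous rest frame, but we do so at two events of the world line. The elapsed time $t$ and the relative Lorentz factor $\gamma$ then fail to commute. From their commutator we derive the optimal bound $c^2/a$. We next find the exact relation between acceleration and causal order, which gives the optimal cut-off for every tolerated amount of order reversal. Since time and velocity fluctuate, the acceleration has to be defined by an average. We find the best constant for every power mean, and also a bound which involves only probabilities.

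The algebra relating the two frames is the $\kappa$-Poincar\'e group \cite{zak,mr}. Its interpretation in terms of states of reference frames, its representation by vector fields, and the ensuing product uncertainty relations are found in the work of Lizzi, Manfredonia, Mercati and Poulain \cite{lmmp}. An obstruction to pure boosts was noticed earlier in \cite{noboost}, and fuzzy inertial world lines were studied in \cite{fuzzy}. To our knowledge, no bound on acceleration has been derived from this algebra before.

In Sec.2 we obtain the commutation relations between two rest frames, and in Sec.3 we derive the maximal acceleration and the states attaining it. Sec.4 treats causal order, and Sec.4.1 treats other averages. Sec.5 contains the maximal temperature and our conclusions. Appendix A examines Eq.(\ref{old}) beyond first order. Appendix B gives a separate, pointwise bound from the $4$-dimensional interval, using only the algebra of the co-ordinates. We take $a>0$ and $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$, and set $c=1$ except in the final formulae.

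\section{$\kappa$-deformed rest frames}

In this section we express the proper acceleration through the transformation between two rest frames, and then find how the deformation affects that transformation.

Consider first a twice continuously differentiable time-like world line in ordinary Minkowski space-time. Use the rest frame at one of its events, with the origin at that event. A second event has co-ordinates $b^\mu=(t,\vec b)$, and the $4$-velocity there is
\begin{equation}
u^\mu=(\gamma,\vec u)=(\cosh\xi,\ \vec e\,\sinh\xi),\qquad \xi\ge0,\quad |\vec e\,|=1 .
\end{equation}
With a dot for the proper time derivative, the proper acceleration obeys $A^2=\dot\xi^2+|\dot{\vec e}\,|^2\sinh^2\xi$, while $d|\vec u|/dt=\dot\xi$ wherever $\xi>0$. Hence $|\vec u|\le |t|\sup A$. Also, $|\vec u|/|t|$ tends to $A$ as the second event approaches the first. Thus
\begin{equation}\label{class}
\sup_{\rm events}A=\sup_{\rm pairs\ of\ events}\frac{|\vec u|}{|t|},\qquad |\vec u|=\sqrt{\gamma^2-1}.
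\end{equation}
For uniform acceleration, $|\vec u|/|t|=A$ for every pair. A maximal proper acceleration is therefore the same thing as a bound on $|\vec u|/|t|$. This form of the statement involves no derivative and no external observer, and it is the one we carry over to the deformed space-time.

The $\kappa$-deformed co-ordinates obey
\begin{equation}\label{nc}
[\hat x^\mu,\hat x^\nu]=ia(n^\mu\hat x^\nu-n^\nu\hat x^\mu),\qquad n^\mu=(1,\vec 0).
\end{equation}
We make two assumptions.
\begin{itemize}
\item At each event the particle defines an inertial rest frame, in which Eq.(\ref{nc}) holds. This is the hypothesis of locality \cite{mash} combined with the relativity principle.
\item The co-ordinates $\hat x'$ of the first rest frame and $\hat x$ of the second are related by $\hat x'^\mu=\Lambda^\mu{}_\nu\hat x^\nu+b^\mu$, where $\Lambda$ and $b$ belong to an independent algebra commuting with $\hat x$. The entries of $\Lambda$ commute and form a proper orthochronous Lorentz matrix, and the commutators $[b,\Lambda]$ are functions of $\Lambda$.
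\end{itemize}
These are the standard conditions leading to the $\kappa$-Poincar\'e group \cite{zak,lmmp}. We repeat the short derivation to fix the signs.

As before, $t=b^0$, $u^\mu=\Lambda^\mu{}_0$ and $\gamma=u^0$. Put $w=n-u$. Inserting $\hat x'$ in Eq.(\ref{nc}) and comparing the coefficients of $1$ and $\hat x^\rho$, we get
\begin{equation}\label{cons}
[b^\mu,b^\nu]=ia(n^\mu b^\nu-n^\nu b^\mu),\qquad
[b^\mu,\Lambda^\nu{}_\rho]-[b^\nu,\Lambda^\mu{}_\rho]=ia(w^\mu\Lambda^\nu{}_\rho-w^\nu\Lambda^\mu{}_\rho).
\end{equation}
The tensor $W^{\mu\nu\sigma}=[b^\mu,\Lambda^\nu{}_\rho]\Lambda^{\sigma\rho}$ is antisymmetric in $\nu,\sigma$, since $\Lambda^\nu{}_\rho\Lambda^{\sigma\rho}=\eta^{\nu\sigma}$. Eq.(\ref{cons}) says that $W^{\mu\nu\sigma}-W^{\nu\mu\sigma}=ia(w^\mu\eta^{\nu\sigma}-w^\nu\eta^{\mu\sigma})$, which is solved by $W^{\mu\nu\sigma}=ia(\eta^{\mu\nu}w^\sigma-\eta^{\mu\sigma}w^\nu)$. The solution is unique, because a tensor symmetric in its first two indices and antisymmetric in its last two vanishes. Thus
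\begin{equation}\label{bl}
[b^\mu,\Lambda^\nu{}_\rho]=ia\big(\eta^{\mu\nu}w_\sigma\Lambda^\sigma{}_\rho-w^\nu\Lambda^\mu{}_\rho\big)\equiv ia\,V^\mu\Lambda^\nu{}_\rho ,
\end{equation}
which defines vector fields $V^\mu$ on the Lorentz group. Setting $\mu=\nu=\rho=0$ and using $w\cdot u=\gamma-1$, we find the exact relation
\begin{equation}\label{key}
[t,\gamma]=ia(\gamma^2-1).
\end{equation}

By a representation we mean symmetric operators $b^\mu$ and commuting self-adjoint operators $\Lambda^\mu{}_\nu$, with joint spectrum in the proper orthochronous Lorentz group, which obey these relations on a common dense invariant domain. A pair of rest frames is described by a state in a representation. The forces acting on the particle determine which state occurs, and our bounds will not depend on this choice.

To prove optimality we need one explicit representation. On square integrable functions on the Lorentz group, let $\Lambda$ act by multiplication and put $b^\mu=ia(V^\mu+\frac12\,\mathrm{div}V^\mu)$ \cite{lmmp}. Write $\Lambda$ as a boost of rapidity $\xi$ along $\vec e$, times a rotation. By Eq.(\ref{bl}), $V^0$ multiplies $\Lambda$ on the left by $u^\nu n_\sigma-n^\nu u_\sigma$, which is $\sinh\xi$ times the generator of boosts along $\vec e$. So $V^0=\sinh\xi\,\partial_\xi=-\partial_y$, where $y=-\ln\tanh(\xi/2)$. Absorbing the square root of the Haar density into the wave function, we get the Hilbert space $L^2((0,\infty),dy;\mathcal K)$ with $\mathcal K=L^2(S^2\times SO(3))$, and
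\begin{equation}\label{rep}
t=-ia\frac{d}{dy},\qquad \gamma=\coth y,\qquad |\vec u|=\frac1{\sinh y}\le\frac1y .
\end{equation}
Note that large velocities occupy a short interval of $y$, and that $t$ is conjugate to $y$. This is the origin of the cut-off.

Eq.(\ref{bl}) also gives $V^i\gamma=(\gamma-1)u^i$, that is, $V^iy=-e^i\tanh(\xi/2)$. For a wave function $Fe^{iS(y)}$ with $F$ real, smooth and compactly supported, it follows that
\begin{equation}\label{mean}
\av{t}=a\av{S'},\qquad \av{\vec b}=a\av{S'\,\vec e\,\tanh(\xi/2)} .
\end{equation}
For $S=-\xi/(aA)$ these become $\av{\sinh\xi}/A$ and $\av{\vec e\,(\cosh\xi-1)}/A$. We thus recover the hyperbola of uniform acceleration $A$.

\section{$\kappa$-deformed maximal acceleration}

In this section we derive the maximal acceleration from Eq.(\ref{key}) in an arbitrary representation, and then construct states which attain it.

For real numbers $t_0$ and $g$, define $Q=t-t_0+ia(\gamma-g)$. Eq.(\ref{key}) gives
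\begin{equation}\label{QQ}
Q^\dagger Q=(t-t_0)^2+a^2(\gamma-g)^2-a^2(\gamma^2-1)=(t-t_0)^2+a^2(g^2+1-2g\gamma).
\end{equation}
The expectation value of the right side is therefore non-negative on the invariant domain. This extends to limits in the norm $\|\psi\|+\|t\psi\|+\|\gamma\psi\|$, and to mixtures. Choosing $t_0=\av t$ and $g=\av\gamma$, we obtain
\begin{equation}\label{dt}
\Delta t\ge a\sqrt{\av\gamma^2-1}.
\end{equation}
No uncertainty of $\gamma$ appears here, because the terms in $\gamma^2$ have cancelled. The same mechanism produces a minimal length from a quadratic commutator in \cite{kmm}.

Since $\av{t^2}\ge(\Delta t)^2$, the quantum counterpart of the ratio in Eq.(\ref{class}) is bounded. Restoring $c$, we have
\begin{equation}\label{main}
\boxed{\ \mathcal A\equiv\frac{c\sqrt{\av\gamma^2-1}}{\sqrt{\av{t^2}}}\le\frac{c^2}{a}\ }
\end{equation}
whenever $\av{t^2}>0$. Equivalently, $\av\gamma\le\sqrt{1+c^2\av{t^2}/a^2}$. The mean energy in the initial rest frame never exceeds that of a classical particle which has had uniform acceleration $c^2/a$ for the time $\sqrt{\av{t^2}}$. Jensen's inequality gives $|\av{\vec u}|\le\av{|\vec u|}\le\sqrt{\av\gamma^2-1}$, so the bound also holds for the mean $4$-velocity in any direction. If the two events are resolved in time, in the sense that $\av t\ge\Delta t$, then Eq.(\ref{dt}) allows us to replace $\sqrt{\av{t^2}}$ by $\av t$.

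To see that the constant is the best possible, we solve $Q\psi=0$ in the representation (\ref{rep}). For any $g>1$ and any smooth unit vector $\chi\in\mathcal K$, a solution is
\begin{equation}\label{sat}
\psi(y)=2\sqrt{g(g^2-1)}\ \sinh y\ e^{-gy+it_0y/a}\,\chi .
\end{equation}
It vanishes linearly at $y=0$ and decays exponentially, so its smooth truncations converge in the norm used above. Elementary integrals give
\begin{equation}
\|\psi\|=1,\quad \av\gamma=g,\quad \av{\gamma^2}=2g^2-1,\quad \av t=t_0,\quad (\Delta t)^2=a^2\av{(\gamma-g)^2}=a^2(g^2-1).
\end{equation}
For $t_0=0$ we have equality in Eq.(\ref{main}). For $t_0=a\sqrt{g^2-1}$ we have equality in the version with $\av t$. Thus $c^2/a$ is attained for every mean Lorentz factor $g>1$, whether the motion is slow or ultra-relativistic.

There is also a form of the cut-off which mentions no state. With $Q_0=t+\frac{ia}{2}(\gamma-1)$, Eq.(\ref{key}) gives
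\begin{equation}\label{op}
t^2-\frac{a^2}{4}\,\vec u^{\,2}=Q_0^\dagger Q_0+\frac{a^2}{2}(\gamma-1)\ \ge 0 .
\end{equation}
By Eq.(\ref{class}), the classical inequality $\vec u^{\,2}\le A_*^2t^2$ for all pairs of events says exactly that the proper acceleration never exceeds $A_*$. In the $\kappa$-space-time it holds as an operator inequality, with $A_*=2/a$. We shall see in Sec.4.1 that this constant is also optimal.

In the commutative limit $a\to0$ the cut-off disappears, as it should. At fixed $a$ it does not depend on $\hbar$, whereas in Eq.(\ref{old}) only the second term has this property. Note that the leading term of Eq.(\ref{old}) equals $c^2/a$ if one sets $\alpha=0$ and $2|z|=\hbar/mc$. Eq.(\ref{main}) requires neither choice.

\section{$\kappa$-deformed causal order}

In this section we determine what causality implies for the mean acceleration
\begin{equation}
\bar A=\frac{\av{|\vec u|}}{\av t},\qquad \av t>0 .
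\end{equation}
Without a causal condition this ratio is unbounded, as the states following Eq.(\ref{mean}) show. The reason is that positive and negative values of $t$ can cancel in $\av t$. A negative value places the second event before the first, and hence outside its causal future. We write $t_\pm=\max(\pm t,0)$ and measure the reversal of order by $\av{t_-}/\av{t_+}$.

We now need the probability distribution of $t$, so we restrict ourselves to regular representations. By this we mean that the Hilbert space is $\mathcal H_0\oplus L^2((0,\infty),dy;\mathcal K)$ for some $\mathcal K$. On $\mathcal H_0$ we have $\gamma=1$ and $t$ is self-adjoint, while Eq.(\ref{rep}) holds on the second summand. There $t=ak$ is distributed with density $\|\tilde\psi(k)\|^2$, where
\begin{equation}
\tilde\psi(k)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-iky}\psi(y)\,dy .
\end{equation}
This is the usual assumption that a commutation relation can be exponentiated. Indeed, in terms of $R=\tanh(\xi/2)$, Eq.(\ref{key}) reads $[t,R]=iaR$. Take any self-adjoint pair with $R\ge0$ and $e^{ivt/a}Re^{-ivt/a}=e^{-v}R$ for all real $v$. The Stone--von Neumann theorem applies to $t$ and $\ln R$ on the complement of $\ker R$, and restriction to the physical velocities $R<1$ gives the form above.

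We first diagonalise the moments of $t_+$, $t_-$ and $1/y$ together. We use the Mellin transform, a standard tool for sharp Hardy inequalities \cite{mellin}. Fix $p>0$, let $\psi$ be smooth with compact support in $(0,\infty)$, and write
\begin{equation}\label{mel}
\psi(y)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty y^{s-1}\phi(\omega)\,d\omega,\qquad s=\frac{1+p}2+i\omega .
\end{equation}
This is a Fourier transform in $\ln y$, so $\phi$ decreases rapidly. For $\delta>0$ we have $\int_0^\infty y^{s-1}e^{-(\delta\pm ik)y}dy=\Gamma(s)(\delta\pm ik)^{-s}$. By Stirling's formula $|\Gamma(s)|e^{\pi|\omega|/2}$ grows only polynomially, so we may let $\delta\to0$ under the integral over $\omega$. For $k>0$ this gives
\begin{equation}\label{mel2}
\tilde\psi(\pm k)=\frac1{2\pi}\int_{-\infty}^\infty\Gamma(s)\,e^{\mp i\pi s/2}\,k^{-s}\phi(\omega)\,d\omega .
\end{equation}
Applying Plancherel's theorem to Eq.(\ref{mel}) in $\ln y$ and to Eq.(\ref{mel2}) in $\ln k$, we find
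\begin{equation}\label{diag}
\av{y^{-p}}=\int\|\phi\|^2d\omega,\qquad
\av{t_\pm^p}=a^p\int M_p(\pm\omega)\|\phi\|^2d\omega,\qquad
M_p(\omega)=\frac{e^{\pi\omega}}{2\pi}\Big|\Gamma\Big(\frac{1+p}2+i\omega\Big)\Big|^2 .
\end{equation}

Eq.(\ref{diag}) has two consequences. First, since $|\vec u|\le1/y$, for any constants $c_\pm,h\ge0$,
\begin{equation}\label{lin}
c_+M_p(\omega)+c_-M_p(-\omega)\ge h\ \text{ for all }\omega
\quad\Longrightarrow\quad
c_+\av{t_+^p}+c_-\av{t_-^p}\ge h\,a^p\av{|\vec u|^p}.
\end{equation}
This holds in every state with $\av{|t|^p}<\infty$. To see this, take such a vector in the second summand, translate it slightly to the right, smooth it, and cut it off at large $y$. The resulting test functions converge to it in the Sobolev norm of order $p/2$. The left side then converges, and Fatou's lemma applies to the right side. On $\mathcal H_0$ the right side vanishes. Both sides are additive over the two summands and linear under mixing.

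Second, each value $\omega_0$ can be isolated. Take a real, smooth $f\ne0$ supported in $(-2,-1)$, a real smooth unit vector $\chi\in L^2(S^2\times SO(3))$, and the normalised states
\begin{equation}\label{trial}
\psi_N(y)\propto y^{(p-1)/2+i\omega_0}\,f\Big(\frac{\ln y}N\Big)\chi .
\end{equation}
Here $\phi(\omega)\propto\tilde f(N(\omega-\omega_0))\chi$, where the Fourier transform $\tilde f$ decreases rapidly. The functions $M_p$ are continuous and polynomially bounded. Also $y\le e^{-N}$ on the support, so $y|\vec u|\to1$ uniformly there. Hence, by dominated convergence,
\begin{equation}\label{lim}
\lim_{N\to\infty}\frac{\av{t_\pm^p}}{a^p\av{|\vec u|^p}}=M_p(\pm\omega_0).
\end{equation}

Now set $p=1$. Using $|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$, we get
\begin{equation}
M_1(-\omega)=B(\omega)\equiv\frac{\omega}{e^{2\pi\omega}-1},\qquad M_1(\omega)=B(\omega)+\omega .
\end{equation}
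This Planck factor comes from the same Fourier integral as in the Unruh effect \cite{unruh}, although no quantum field is present. The function $B=\frac\omega2(\coth\pi\omega-1)$ is convex, since $(x\coth x)''=2(x\coth x-1)/\sinh^2x\ge0$. Its slope increases from $-1$ to $0$. For $\omega_0>0$, put $\theta=-B'(\omega_0)\in[0,1]$. As $B$ lies above its tangent at $\omega_0$,
\begin{equation}
\theta M_1(\omega)+(1-\theta)M_1(-\omega)=B(\omega)+\theta\omega\ge B(\omega_0)+\theta\omega_0>0 .
\end{equation}
Eq.(\ref{lin}) then gives
\begin{equation}
\av{t_-}+\theta\av t\ge a\av{|\vec u|}\big(B(\omega_0)+\theta\omega_0\big).
\end{equation}
In particular $\av{|\vec u|}$ is finite. If it is non-zero, we choose $\omega_0=1/(a\bar A)$. The terms in $\theta$ cancel and leave $\av{t_-}\ge\av t/(e^{2\pi\omega_0}-1)$. Using $\av t=\av{t_+}-\av{t_-}$ and restoring $c$, we arrive at
\begin{equation}\label{boltz}
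\boxed{\ \frac{\av{t_-}}{\av{t_+}}\ge\exp\Big(-\frac{2\pi c^2}{a\bar A}\Big)\ }
\end{equation}
for every state with $\av{|t|}<\infty$, $\av t>0$ and $\bar A>0$.

Let us say that the two events are causally ordered with tolerance $\epsilon$, where $0<\epsilon<1$, if $\av{t_-}\le\epsilon\av{t_+}$. Eq.(\ref{boltz}) shows that they must then satisfy
\begin{equation}\label{causal}
\boxed{\ \bar A\le\frac{2\pi c^2}{a\ln(1/\epsilon)}\ }
\end{equation}
This cut-off is optimal for every $\epsilon$. Indeed, take the states (\ref{trial}) with $p=1$ and any $\omega_0>\ln(1/\epsilon)/2\pi$. By Eq.(\ref{lim}), $\av{t_-}/\av{t_+}\to e^{-2\pi\omega_0}<\epsilon$ and $\bar A\to1/(a\omega_0)$, which can be made arbitrarily close to the bound.

In these states $S'=\omega_0/y>0$, so Eq.(\ref{mean}) gives $|\av{\vec b}|<\av t$. Requiring the mean $4$-dimensional interval to be time-like therefore does not lower the cut-off. Further, mixing a state with the identity transformation $\Lambda=1$, $b=0$ multiplies $\av{|\vec u|}$ and $\av{t_\pm}$ by the same factor. So the cut-off remains optimal as $\av t\to0$, which is the limit defining an instantaneous acceleration.

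Note that Eq.(\ref{boltz}) makes perfect causal order incompatible with any change of velocity. For $\bar A\ll c^2/a$, however, its right side is smaller than every power of $a$, and no finite order of an expansion in $a$ can reveal it. At $\bar A=c^2/a$ it equals $e^{-2\pi}\approx2\times10^{-3}$. As $\bar A\to\infty$ it tends to $1$, and the two time orders acquire equal weight.

\subsection{Other averages}

In this subsection we show that the cut-off does not depend, apart from a numerical factor, on the averages chosen above.

Since $|\Gamma(\frac12+i\omega)|^2=\pi/\cosh\pi\omega$, the product formula for the Gamma function gives
\begin{equation}
M_p(\omega)+M_p(-\omega)=\frac{|\Gamma(\frac{1+p}2+i\omega)|^2}{|\Gamma(\frac12+i\omega)|^2}
=\frac{\Gamma(\frac{1+p}2)^2}{\pi}\prod_{j=0}^\infty\frac{1+\omega^2/(j+\frac12)^2}{1+\omega^2/(j+\frac{1+p}2)^2}.
\end{equation}
Each factor of the product is at least $1$, with equality at $\omega=0$. Eq.(\ref{lin}) thus yields, for every $p>0$,
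\begin{equation}\label{allp}
\frac{c\,\av{|\vec u|^p}^{1/p}}{\av{|t|^p}^{1/p}}\le C_p\frac{c^2}a,\qquad C_p=\bigg[\frac{\sqrt\pi}{\Gamma(\frac{1+p}2)}\bigg]^{2/p},
\end{equation}
and Eq.(\ref{lim}) with $\omega_0=0$ shows that $C_p$ is optimal. The underlying half-line inequality is Hardy's for $p=2$, and is found in \cite{bd} for $0<p<2$. We have $C_1=\pi$ and $C_2=2$, the latter agreeing with Eq.(\ref{op}). Since $\ln\Gamma$ is convex, $C_p$ decreases with $p$. It never exceeds its limit at $p=0$, which is $\exp[-\Gamma'(\frac12)/\Gamma(\frac12)]\approx7.12$.

Moments can be avoided altogether, by the argument used for time and band limited signals \cite{lp}. Let $\Pi_1$ project on $0\le t\le T$ and $\Pi_2$ on $|\vec u|\ge U$, where $T,U>0$ and wave functions are extended by zero to $y<0$. These projections restrict $k$ to an interval of length $T/a$, and $y$ to an interval of length at most $1/U$. The Hilbert--Schmidt norm of the scalar Fourier kernel then gives $\|\Pi_1\Pi_2\|^2\le T/(2\pi aU)$. On $\mathcal H_0$ we have $\Pi_2=0$. Using $\|\Pi_1+\Pi_2\|\le1+\|\Pi_1\Pi_2\|$, we find
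\begin{equation}
\mathrm{Prob}(0\le t\le T)+\mathrm{Prob}(|\vec u|\ge U)\le1+\sqrt{\frac{T}{2\pi aU}} .
\end{equation}
If both probabilities are at least $1-\epsilon$, with $\epsilon<\frac12$, then $cU/T\le c^2/[2\pi a(1-2\epsilon)^2]$. We do not claim that this last constant is optimal.

\section{Conclusions}

We have shown that the $\kappa$-deformed commutation relations limit the acceleration of a massive particle, once they are required to hold in all of its rest frames. The bound $c^2/a$ in Eq.(\ref{main}) holds in every representation and is attained. In regular representations, causal order gives the optimal cut-off in Eq.(\ref{causal}). These results establish, to all orders in $a$, the proposal of \cite{hlr} that non-commutativity alone produces a maximal acceleration. They remove the dependence of Eq.(\ref{old}) on $\alpha$, $\beta$, $m$, $E$, $|z|$ and $\hbar$. They also replace the order of magnitude estimate of \cite{rama} by sharp inequalities, without assuming a minimal distance or a particular force.

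The results are kinematical and rest on the two assumptions of Sec.2. Optimality refers to the set of states, and we have not shown that a given interaction prepares the extremal ones. The numerical factor depends on the average used, as Eq.(\ref{allp}) makes explicit.

If the Unruh relation $T_U=\hbar A/2\pi ck_B$ is taken to be undeformed, as in \cite{hlr}, then Eq.(\ref{main}) corresponds to the maximal temperature
\begin{equation}
T_{max}=\frac{\hbar c}{2\pi k_Ba},
\end{equation}
which is the same for all particles. For $a$ equal to the Planck length, $c^2/a\approx5.6\times10^{51}\,\mathrm{m\,s^{-2}}$ and $T_{max}\approx2.3\times10^{31}\,$K. With $A=\bar A$, the right side of Eq.(\ref{boltz}) is $\exp(-E_\kappa/k_BT_U)$, where $E_\kappa=\hbar c/a$. Thus the least reversal of causal order that an acceleration entails is the Boltzmann factor of the deformation energy at the Unruh temperature.

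\appendix
\section{Appendix A}

In this appendix we examine the line element $d\hat s^2=\hat\eta_{\mu\nu}(p)\,d\hat x^\mu d\hat x^\nu$ of \cite{hlr} without truncating it. A realisation which is linear in $x$ and covariant under rotations and spatial reflections has the form
\begin{equation}
\hat x^0=f_1x^0+f_2\,\vec x\cdot\vec p,\qquad \hat x^i=f_3x^i+(f_4x^0+f_5\,\vec x\cdot\vec p\,)p^i,
\end{equation}
where the $f_j$ are smooth functions of $E$ and $\vec p^{\,2}$. At an instant of rest we have $\vec p=0$, $d\vec x=0$, $dE=0$ and $d\vec p=m\vec A\,d\tau$, so that $df_j=0$. Hence $d\hat x^0=(f_1+mf_2\,\vec x\cdot\vec A)\,d\tau$ and $d\hat x^i=mf_4x^0A^i\,d\tau$. At $x^0=0$, or at any time if $f_4=0$, we get
\begin{equation}\label{square}
d\hat s^2=\hat\eta_{00}\,\big(f_1+mf_2\,\vec x\cdot\vec A\big)^2d\tau^2 .
\end{equation}
For the realisation of \cite{hlr}, put $\lambda=am/\hbar$ and $\nu=1+\beta+2\alpha$. Up to terms of order $\lambda^2$, we have $f_1=1+\nu\lambda$, $mf_2=-(1+\alpha)\lambda$ and $\hat\eta_{00}=1+3\nu\lambda$. Linearising Eq.(\ref{square}) and requiring $d\hat s^2\ge0$ gives
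\begin{equation}
1+5\nu\lambda-2(1+\alpha)\lambda\,\vec x\cdot\vec A\ge0 .
\end{equation}
For $\alpha>-1$, $E=m$ and $\vec A$ parallel to $\vec x$, this is Eq.(\ref{old}). It is saturated at $(1+\alpha)\lambda\,\vec x\cdot\vec A\approx\frac12$, where the omitted square is about $\frac14$, however small $a$ may be.

The full expression (\ref{square}) is non-negative for every $\vec A$, as long as $\hat\eta_{00}>0$. One may require in addition that $d\hat x^0>0$, but this limits only $\vec x\cdot\vec A$, and only on one side. Adding higher orders to this line element therefore cannot give a universal cut-off.

\section{Appendix B}

In this appendix we bound the pointwise proper acceleration using Eq.(\ref{nc}) and the $4$-dimensional interval, without the algebra (\ref{bl}).

Place the origin of a rest frame at one event, and describe a later event by a state of the operators $\hat x^\mu$, with $\av{\hat x^\mu}=(T,r\vec e\,)$ and $r\ge0$. Fix $q>0$. We call the later event causally connected to the origin at $q$ standard deviations if
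\begin{equation}\label{sig}
\av{\ell\cdot\hat x}\ge q\,\Delta(\ell\cdot\hat x)\quad\text{for every future directed causal vector }\ell .
\end{equation}
Put $\hat z=e^i\hat x^i$ and $X_\pm=\hat x^0\pm\hat z$. Then $[X_-,X_+]=2ia\hat z$, so $\Delta X_-\Delta X_+\ge ar$. Multiplying the conditions (\ref{sig}) for $X_+$ and $X_-$, we get
\begin{equation}\label{hyp}
T\ge0,\qquad T^2-r^2\ge q^2a\,r .
\end{equation}

Conversely, every point obeying Eq.(\ref{hyp}) is the mean of a state obeying Eq.(\ref{sig}). For $r=0$, take the one-dimensional representation $\hat x^\mu=(T,\vec0)$. For $r>0$, take $\hat x^i=ze^i$ and $\hat x^0=iaz\partial_z$ on $L^2((0,\infty),dz/z)$, with
\begin{equation}
\psi\propto z^{-iT/a}\big(z^re^{-z}\big)^{\zeta/a},\qquad \zeta=i\,\frac{1-i\mu}{1+i\mu},\qquad \mu=\frac{T-r}{T+r}>0 .
\end{equation}
This state is normalisable, since $\mathrm{Re}\,\zeta=2\mu/(1+\mu^2)>0$. It is annihilated by $(X_--T+r)+i\mu(X_+-T-r)$. It follows that $\av{X_\pm}=T\pm r$, $(\Delta X_-)^2=\mu ar$ and $(\Delta X_+)^2=ar/\mu$. Eq.(\ref{hyp}) now gives $\av{X_\pm}\ge q\,\Delta X_\pm$. In this representation each $\ell\cdot\hat x$ is a non-negative combination of $X_\pm$. As the standard deviation is subadditive, Eq.(\ref{sig}) holds.

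The boundary of the region (\ref{hyp}) is $r=\sqrt{T^2+A_q^{-2}}-A_q^{-1}$, with $A_q=2/(q^2a)$. This is precisely the motion from rest with uniform acceleration $A_q$.

Now let the mean positions lie on a twice continuously differentiable time-like world line, at rest at the origin. If its proper acceleration there is $A$, then $r=\frac12AT^2+o(T^2)$, and Eq.(\ref{hyp}) forces $A\le A_q$. Conversely, if $A\le A_q$ everywhere, then Eq.(\ref{class}) bounds the speed by $A_qT/\sqrt{1+A_q^2T^2}$, and integration gives Eq.(\ref{hyp}). Thus states obeying Eq.(\ref{sig}) exist for all later events, in each rest frame, if and only if
\begin{equation}
A\le\frac{2c^2}{q^2a}
\end{equation}
along the whole world line. For $q=1$ this agrees with Eq.(\ref{op}). A uniform acceleration above this value violates Eq.(\ref{hyp}) at all times, so the bound does not rely on arbitrarily short intervals. The scale $\sqrt{ar}$ in Eq.(\ref{hyp}) also appears as the width of the fuzzy light cone found in \cite{ms} from the Pauli--Jordan function.

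\end{document}
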